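\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\D}{\mathbb D}
\newcommand{\Sw}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip}

\title{Schwarzian Derivatives and a Sharp Criterion for $p$-Valence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C55, Secondary 34M10, 34C10}
\keywords{Schwarzian derivative, valence, Sturm comparison, Riccati equation,
Legendre polynomial, Bessel function}

\begin{document}

\begin{abstract}
A locally univalent function in the unit disk is shown to be at most $p$-valent
if its Schwarzian derivative satisfies the one-sided condition
$\re\{z^2\Sw f(z)\}\ge -p(p+1)$. The constant is best possible for every $p$.
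Under the stronger hypothesis $|\Sw f|\le C$, for which Chuaqui, Duren, and Osgood
gave the bound $(1+\sqrt{2C}/\pi)^2$, the largest valence is shown to lie
between $0.588\sqrt C-1$ and $0.641\sqrt C+1$.
\end{abstract}

\maketitle

\head{\S 1. A sharp valence criterion.}

The Schwarzian derivative of a locally univalent meromorphic function $f$ is the
analytic function
\[
\Sw f=(f''/f')'-\tfrac12(f''/f')^2 .
\]
Nehari \cite{N49} proved that $f$ is univalent in the unit disk $\D$ if
$|\Sw f|\le\pi^2/2$ there. Pokornyi's condition $|\Sw f(z)|\le 4/(1-|z|^2)$ has the
same effect \cite{P,N54}, and both constants are sharp. When the constants are
increased, one can still try to bound the \emph{valence} of $f$, the supremum over
$w$ of the number of roots of $f(z)=w$ in $\D$. Chuaqui, Duren, and Osgood asked
for sharp bounds in \cite{CDO1}, and in \cite{CDO2} they proved the following estimate.

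\begin{theoremA}
If $f$ is analytic and locally univalent in $\D$ and $|\Sw f|\le C$, where
$C>\pi^2/2$, then the valence of $f$ is at most $(1+\sqrt{2C}/\pi)^2$.
\end{theoremA}

They also noted that the valence of $\tan(\sqrt{C/2}\,z)$ grows like
$\sqrt{2C}/\pi$. Chuaqui and Stowe \cite{CS} went on to estimate the valence under
general radial bounds on $|\Sw f|$. The correct order of magnitude in Theorem~A is
$\sqrt C$. This can be deduced, with a large constant, by applying Yakovenko's
bound for the variation of argument of solutions of linear differential equations
(\cite[Theorem 2.6]{Y}; see also \cite{NY}) to circular arcs of length about
$C^{-1/2}$.

Our concern is with the constants. It turns out that the valence is controlled by a
lower bound for the real part of $z^2\Sw f(z)$ alone, and that under this weaker
hypothesis the problem has an exact solution.

\begin{theorem}
Let $p$ be a positive integer. If $f$ is meromorphic and locally univalent in $\D$ and
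\begin{equation}\label{crit}
\re\{z^2\Sw f(z)\}\ge -p(p+1),\qquad z\in\D,
\end{equation}
then $f$ has valence at most $p$. On the other hand, for each $C>p(p+1)$ there is an
analytic locally univalent function in $\D$ that satisfies $\re\{z^2\Sw f(z)\}>-C$
and has valence at least $p+1$.
\end{theorem}

Equivalently, for every $C>0$ the largest valence compatible with
$\re\{z^2\Sw f(z)\}\ge -C$ is exactly
\[
\Bigl\lceil\sqrt{C+\tfrac14}-\tfrac12\Bigr\rceil ,
\]
whether or not poles are allowed. Thus Theorem 1 assumes less than Theorem A and
gives a smaller bound. For $p=1$, condition \eqref{crit} implies Pokornyi's
condition by the Schwarz lemma, so the new cases are those with $p\ge2$.
In \S 3 and \S 4 we return to the hypothesis $|\Sw f|\le C$ and locate the best
coefficient of $\sqrt C$ to within nine percent. Its exact value remains open.

We begin with the usual passage to a linear equation. If $\Sw f=2\psi$, then $f$ is a
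quotient of independent solutions of $u''+\psi u=0$, and every such quotient is
locally univalent with Schwarzian $2\psi$. The points where $f$ takes a given value
are therefore the zeros, all simple, of a nontrivial solution $u$. Put
\[
m(z)=i\Bigl(\frac{zu'(z)}{u(z)}-\frac12\Bigr),\qquad Q(z)=z^2\psi(z)-\frac14 .
\]
Suppose that $u$ has $n$ zeros in $|z|<r$ and none on the circle $z=re^{i\theta}$.
With a dot denoting $d/d\theta$ along this circle, the differential equation and the
argument principle give
\begin{equation}\label{ric}
\dot m+m^2=Q,\qquad \frac1{2\pi}\int_0^{2\pi}\im m\,d\theta=n-\frac12 .
\end{equation}

The main tool is a comparison theorem of Sturm type in which the two coefficients
may be complex, provided their difference is real. The proof uses a variant of the
Pr\"ufer angle.

\begin{lemma}
Let $m$ and $\mu$ be complex-valued, continuously differentiable functions of
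$\theta$ with period $2\pi$. Suppose that $\im\mu<0$ and that
\[
R=(\dot m+m^2)-(\dot\mu+\mu^2)
\]
is real and positive. Then
$\int_0^{2\pi}\im m\,d\theta\le-\int_0^{2\pi}\im\mu\,d\theta$.
\end{lemma}

\begin{proof}[Proof of lemma]
Let $\delta=m-\mu$ and $\kappa=-\im\mu>0$. Then $\dot\delta=R-\delta(\delta+2\mu)$,
so wherever $\delta\ne0$ we have
\[
\frac{d}{d\theta}\arg\delta=2\kappa-\Bigl(1+\frac{R}{|\delta|^2}\Bigr)\im\delta .
\]
Let $\Theta\in[0,\pi]$ be the absolute value of the principal argument of $\delta$.
On an interval free of zeros of $\delta$, the function $\Theta$ is locally Lipschitz.
The points of such an interval where $\im\delta=0$ are isolated, because there
$\arg\delta$ has derivative $2\kappa>0$. At all other points
\[
\dot\Theta=2\kappa\operatorname{sgn}(\im\delta)
-\Bigl(1+\frac{R}{|\delta|^2}\Bigr)|\im\delta|\le 2\kappa-|\im\delta| .
\]
If $\delta$ never vanishes, then $\Theta$ has increment $0$ over a period. Otherwise
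$\dot\delta=R>0$ at each zero, so there are finitely many zeros in a period, and
between consecutive zeros $\Theta$ passes from the limit $0$ to the limit $\pi$.
In either case, integration gives
\[
\int_0^{2\pi}|\im\delta|\,d\theta\le 2\int_0^{2\pi}\kappa\,d\theta .
\]
Since $\im\delta=\im m+\kappa$, the lemma follows.
\end{proof}

The comparison function will be supplied by the next lemma, which is of a familiar
kind (compare Robertson \cite{R}). It rests on Hille's Green transform \cite{H}:
if $V$ is a nontrivial solution of $V''=qV$ on $(-\infty,t_0]$, where $\re q>0$, and
if $V'\overline V\to0$ at $-\infty$, then
\begin{equation}\label{green}
\re\bigl\{V'(t_0)\overline{V(t_0)}\bigr\}
=\int_{-\infty}^{t_0}\bigl(|V'|^2+|V|^2\re q\bigr)\,dt>0 .
\end{equation}

\begin{lemma}
Let $G$ be analytic with positive real part in a disk centered at the origin, and
let $G(0)=k^2$, where $k>0$. Then the equation $zg'+g^2=G$ has an analytic solution
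in that disk with $g(0)=k$ and $\re g>0$.
\end{lemma}

\begin{proof}[Proof of lemma]
The equation $z(zv')'+2kzv'=(G-k^2)v$ has exponents $0$ and $-2k$ at the regular
singular point $z=0$. Hence it has a solution $v$ analytic in the disk with $v(0)=1$.
For fixed $\theta$, the function $V(t)=e^{kt}v(e^{t+i\theta})$ satisfies
$V''=G(e^{t+i\theta})V$, and both $V$ and $V'$ tend to $0$ as $t\to-\infty$.
By \eqref{green}, $V\ne0$ and $\re\{V'/V\}>0$. The function $g=k+zv'/v$ equals $V'/V$
at $z=e^{t+i\theta}$, so it has the required properties.
\end{proof}

\begin{proof}[Proof of theorem (first assertion)]
Let $u$, $r$, and $n$ be as in \eqref{ric}, with $r<1$. It is enough to show that
$n\le p$. The harmonic function $\re\{z^2\Sw f(z)\}$ vanishes at the origin, so by
the minimum principle the inequality \eqref{crit} is strict. We can therefore choose
$B$ with $0<B<p(p+1)$ so that
\[
2\re\{z^2\psi(z)\}+B>0
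\]
in a disk $|z|<r_1$, where $r<r_1<1$. In that disk the function
\[
G(z)=z^2\psi(z)+B+\tfrac14
\]
has positive real part. Let $g$ be given by Lemma 2, and put
$\mu(\theta)=-i\,\overline{g(re^{i\theta})}$. Then $\im\mu=-\re g<0$. Since
$\dot g=i(G-g^2)$, we find that $\dot\mu+\mu^2=-\overline G$. Consequently
\[
(\dot m+m^2)-(\dot\mu+\mu^2)=Q+\overline G=2\re\{z^2\psi(z)\}+B .
\]
The imaginary parts have canceled, and what remains is positive. Lemma 1 and the
mean value property now give
\[
n-\frac12\le\frac1{2\pi}\int_0^{2\pi}\re g(re^{i\theta})\,d\theta
=g(0)=\sqrt{B+\tfrac14}<p+\frac12 .
\]
Thus $n\le p$.
\end{proof}

\head{\S 2. Extremal functions.}

Legendre polynomials were used in \cite{CDO2} to produce examples with valence about
$\sqrt C$ under the condition $|\Sw f(z)|\le 2C/(1-|z|^2)$. The same differential
equation is extremal for Theorem 1. To see this we must bring two boundary zeros
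into the disk, and we must find a solution without zeros to serve as a denominator.

\begin{proof}[Proof of Theorem 1 (second assertion)]
Let $C>p(p+1)$ and $\psi(z)=C/(1-z^2)$. Every function with $\Sw f=2\psi$ satisfies
\[
\re\{z^2\Sw f(z)\}=C\re\frac{1+z^2}{1-z^2}-C>-C,\qquad z\in\D .
\]

If $P_p$ is the Legendre polynomial of degree $p$, then $y=(1-x^2)P_p'(x)$ satisfies
$(1-x^2)y''+p(p+1)y=0$ and has zeros $-1=x_0<x_1<\dots<x_p=1$. On each interval
$I_j=(x_{j-1},x_j)$, integration by parts gives
\[
\int_{I_j}y'^{\,2}\,dx=p(p+1)\int_{I_j}\frac{y^2}{1-x^2}\,dx<\int_{I_j}\psi y^2\,dx .
\]
The functions $q_\rho(x)=\rho^2\psi(\rho x)$ increase to $\psi(x)$ as $\rho\to1-$.
Hence we may fix $\rho\in(0,1)$ so that
\begin{equation}\label{neg}
\int_{I_j}\bigl(y'^{\,2}-q_\rho y^2\bigr)\,dx<0,\qquad j=1,\dots,p .
\end{equation}
Let $u$ be the solution of $u''+\psi u=0$ with $u(-\rho)=0$ and $u'(-\rho)=1$. Then
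$U(x)=u(\rho x)$ is real and satisfies $U''+q_\rho U=0$ on $[-1,1]$. If $U$ had no zero
in $I_j$, the integral in \eqref{neg} would equal $\int_{I_j}(y'-yU'/U)^2\,dx\ge0$ by
Picone's identity. (The boundary terms $y^2U'/U$ vanish because the zeros of $U$ are
simple.) So $U$ vanishes in every $I_j$ as well as at $-1$, and $u$ has at least
$p+1$ zeros in $\D$.

Next define $\nu>0$ by $\nu(\nu+1)=C$. At the regular singular point $\infty$, the
equation $u''+\psi u=0$ has a solution
\[
u_0(z)=z^{-\nu}(1+a_1z^{-2}+a_2z^{-4}+\cdots),\qquad |z|>1 .
\]
Choose a branch of $u_0$ in the upper end of the strip $|\re z|<1$ and continue it
analytically through the strip. There $\re\{1-z^2\}>0$, and so $\re\psi>0$. For any
point $z$ of the strip, $V(t)=u_0(z-it)$ satisfies $V''=\psi(z-it)V$, and
$V'\overline V\to0$ as $t\to-\infty$. By \eqref{green} with $t_0=0$, we have
$u_0(z)\ne0$. Therefore $f=u/u_0$ is analytic and locally univalent in $\D$, has
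Schwarzian $2\psi$, and vanishes at least $p+1$ times.
\end{proof}

\head{\S 3. Bounded Schwarzians.}

Under the hypothesis $|\Sw f|\le C$, Theorem 1 bounds the valence by about $\sqrt C$.
The extremal functions of \S 2 have unbounded Schwarzians, however, and a different
argument gives a smaller coefficient.

\begin{theorem}
If $f$ is meromorphic and locally univalent in $\D$ and $|\Sw f|\le C$, where
$C>\pi^2/2$, then the valence of $f$ is at most $0.641\sqrt C+0.82$.
\end{theorem}

The proof exploits one more fact about the function $m$. It has at most $n$ poles in
$|z|<r$, so the curve $m(re^{i\theta})$ has winding number at least $-n$ about every
point not on it. We shall average these winding numbers by integrating a
differential form along the curve.

Divide the plane of $\zeta=x+iy$ into the regions
\[
D_0=\{|\zeta|<1\},\qquad D_\pm=\{|\zeta|>1,\ \pm y>0\},
\]
and introduce the coordinates of stereographic projection
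\[
X=\frac{2x}{1+|\zeta|^2},\qquad Y=\frac{2y}{1+|\zeta|^2},\qquad
Z=\frac{|\zeta|^2-1}{|\zeta|^2+1},
\]
so that $X^2+Y^2+Z^2=1$. With $\lambda=1/\sqrt{50}$, define
\[
\eta=\begin{cases}
\frac12\,d(\arccos X)&\text{in }D_0,\\[4pt]
\dfrac{x\,dy-(y+\lambda)\,dx}{1+|\zeta|^2+2\lambda y}&\text{in }D_+,\\[10pt]
-\frac12(1-\lambda)\,d\arg\zeta-\lambda\,d\arg(\zeta-i)&\text{in }D_- .
\end{cases}
\]
This form is bounded; in $D_0$ the reason is that $\arccos X$ is the spherical
distance from the point $1$. Its tangential components agree across the three common
boundaries. Indeed, from either side $\eta$ reduces to $\frac12\,d\arg\zeta$ on the
upper semicircle, to $-\frac12\,d\arg\zeta$ on the lower semicircle, and to
$-\lambda\,dx/(1+x^2)$ on the real rays $|x|>1$. Green's theorem, applied in each
region, therefore shows that $d\eta=\omega\,dx\wedge dy$ in the sense of
distributions, where
\[
\omega=\frac{2(1-\lambda^2)}{(1+|\zeta|^2+2\lambda y)^2}\quad\text{in }D_+,
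\qquad \omega=0\quad\text{elsewhere}.
\]
Thus $\omega\ge0$. Integration of $\eta$ over large circles gives
\begin{equation}\label{mass}
\iint\omega\,dx\,dy=\pi-\tfrac12(1-\lambda)\pi-\lambda\pi=\tfrac12(1-\lambda)\pi .
\end{equation}
Write $\eta_\zeta(v)$ for the value of $\eta$ at the point $\zeta$ on the vector
$v\in\mathbb C$, and put
\[
E(\zeta,b)=\im\zeta+\eta_\zeta(b-\zeta^2).
\]

\begin{lemma}
Let $b=e^{i\phi}$, where $0\le\phi\le2\pi$, and let $s=\sin(\phi/2)$. Then
\[
E(\zeta,b)\le H:=\frac17+\frac s2+\frac{s^2}2,\qquad \zeta\in D_0\cup D_+\cup D_- .
\]
\end{lemma}

\begin{proof}[Proof of lemma]
Put $c=\cos(\phi/2)$, so that $1-\re b=2s^2$, $1+\re b=2c^2$, and $\im b=2sc$.

\smallskip
\emph{The region $D_+$.} Substitution gives
\begin{equation}\label{upper}
E=\frac{x\im b+y(1-\re b)+\lambda(|\zeta|^2-\re b)}{1+|\zeta|^2+2\lambda y}
=\frac{scX+s^2Y+\lambda c^2Z+\lambda s^2}{1+\lambda Y}.
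\end{equation}
We claim that the last quotient is at most $H$ at every point of the unit sphere;
that is,
\[
scX+(s^2-\lambda H)Y+\lambda c^2Z\le H-\lambda s^2 .
\]
The right-hand side is positive. By the Cauchy--Schwarz inequality it suffices that
\[
s^2c^2+(s^2-\lambda H)^2+\lambda^2c^4\le(H-\lambda s^2)^2 .
\]
Since $\lambda^2/(1-\lambda^2)=1/49$, this reduces to $H^2\ge s^2+c^2/49$. But
\[
196\bigl(H^2-s^2-c^2/49\bigr)=s^2(7s-3)^2+4s(35s^2-31s+7),
\]
and the last quadratic has negative discriminant. This proves the claim.

\smallskip
\emph{The region $D_-$.} Here $E=(1-\lambda)E_1+\lambda E_2$, where
\[
E_1=\frac{3y}2+\frac{y\re b-2scx}{2|\zeta|^2},\qquad
E_2=1+2y-\frac{2c^2(1-y)+2scx}{|\zeta-i|^2}.
\]
Because $y<0$ and $|\zeta|>1$, we have
\[
1+|\zeta|^2\le|\zeta-i|^2\le(1-y)(1+|\zeta|^2),\qquad
\frac1{|\zeta|}\le\frac{2|\zeta|}{1+|\zeta|^2}=\sqrt{1-Z^2}.
\]
It follows that $E_1\le s|c|\sqrt{1-Z^2}$ and
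\[
E_2\le 1-\frac{2c^2}{1+|\zeta|^2}+s|c|\sqrt{1-Z^2}=s^2+c^2Z+s|c|\sqrt{1-Z^2}.
\]
Thus $E\le s|c|\sqrt{1-Z^2}+\lambda c^2Z+\lambda s^2$. This is the value of the last
quotient in \eqref{upper} at one of the points $(\pm\sqrt{1-Z^2},0,Z)$, so again
$E\le H$.

\smallskip
\emph{The region $D_0$.} The derivative of $X$ along the vector $b-\zeta^2$ is
\[
2c^2(1-X^2)+2s^2Z-2scXY .
\]
Put $t=-Z\in(0,1]$ and $A=\sqrt{1-X^2}=\sqrt{Y^2+t^2}$. Then $y=Y/(1+t)$, and
\[
E=\Bigl(\frac{Y}{1+t}-A\Bigr)+s\Bigl\{s\Bigl(A+\frac tA\Bigr)+c\,\frac{XY}{A}\Bigr\}.
\]
Since $(A+t/A)^2+(XY/A)^2=(1+t)^2$, the expression in braces is at most $1+t$.
With $\sigma=\sqrt{1-(1+t)^{-2}}$, the Cauchy--Schwarz inequality also gives
$Y/(1+t)+\sigma t\le A$. Hence $E\le s(1+t)-\sigma t$, and it remains to show that
\begin{equation}\label{last}
s\bigl(t+\tfrac12\bigr)-\tfrac12s^2-\sigma t\le\tfrac17 .
\end{equation}

If $t\ge\frac12$, the left-hand side is largest for $s=1$, when it equals
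\[
t(1-\sigma)=\frac{t}{(1+t)^2+(1+t)\sqrt{t^2+2t}} .
\]
The first term of the denominator is at least $4t$. The second is at least $3t$,
because $(1+t)^2(t+2)-9t=t^3+(2t-1)^2+1>0$. So \eqref{last} holds.

If $t\le\frac12$, the left-hand side of \eqref{last} is at most
\[
\tfrac12\bigl(t+\tfrac12\bigr)^2-\sigma t=\tfrac18+t\Delta(t),
\qquad\text{where}\quad\Delta(t)=\tfrac12(1+t)-\sigma .
\]
The function $\Delta$ is convex, since $\sigma$ is the square root of a concave
function. Its values at $t=0,\frac1{12},\frac14,\frac12$ are
$\frac12,\ \frac{49}{312},\ \frac1{40},\ \frac34-\frac{\sqrt5}3$.
On the three intervals between these points it is therefore bounded above by
$\frac12-4t$, $\frac14-\frac78t$, and $\frac1{40}$, respectively. The corresponding
bounds for $t\Delta(t)$ are $\frac1{64}$, $\frac1{56}$, and $\frac1{80}$. As
$\frac18+\frac1{56}=\frac17$, this proves \eqref{last}.
\end{proof}

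\begin{proof}[Proof of theorem]
We use the notation of \eqref{ric}, and we may assume that $u$ has at least two
zeros, so that $m$ is not constant. Put
\[
L=\sqrt{\tfrac12C+\tfrac14},\qquad \zeta(z)=\frac{m(z)}L,\qquad b(z)=\frac{Q(z)}{L^2}.
\]
Then $b$ is analytic with $|b|<1$ in $\D$, and $\dot\zeta=L(b-\zeta^2)$. The set of
points $z$ where $\zeta(z)$ is real or unimodular has area zero. Hence for almost
every $r$, the curve $\Gamma$ given by $\theta\mapsto\zeta(re^{i\theta})$ is finite
and lies in $D_0\cup D_+\cup D_-$ for almost all $\theta$. It suffices to bound $n$
for such radii.

Let $W(a)$ be the winding number of $\Gamma$ about $a$. For smooth forms, Green's
formula reads $\int_\Gamma\eta=\iint W\,d\eta$. It extends to our form $\eta$ by
mollification and bounded convergence. Since $W\ge-n$ by the argument principle,
\eqref{mass} yields
\[
\frac1{2\pi}\int_\Gamma\eta\ge-\frac{1-\lambda}4\,n .
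\]
Adding this to the second relation in \eqref{ric}, we obtain
\[
\frac{3+\lambda}4\,n-\frac12\le\frac L{2\pi}\int_0^{2\pi}
E\bigl(\zeta(re^{i\theta}),b(re^{i\theta})\bigr)\,d\theta .
\]
Let $h$ be the Poisson integral of $H$, regarded as a function of $e^{i\phi}$.
Because $E$ is a real affine function of $b$, Lemma 3 implies that
$E(\zeta,b)\le h(b)$ for $|b|<1$. The function $h(b(z))$ is harmonic, and so
\begin{equation}\label{count}
\frac{3+\lambda}4\,n\le\frac12+L\,h(b(0))=\frac12+L\,h(-\varepsilon),
\qquad\varepsilon=\frac1{4L^2}.
\end{equation}
The expansions
\[
\sin\frac\phi2=\frac2\pi-\frac4\pi\sum_{j=1}^\infty\frac{\cos j\phi}{4j^2-1},
\qquad \sin^2\frac\phi2=\frac{1-\cos\phi}2
\]
give an alternating series for $h(-\varepsilon)$, from which
\[
h(-\varepsilon)\le\frac17+\frac1\pi+\frac14
+\Bigl(\frac2{3\pi}+\frac14\Bigr)\varepsilon<0.7112+\frac\varepsilon2 .
\]
Finally, let $k=\sqrt{C/2}>\pi/2$. Then $k\le L\le k+1/(8k)$, and \eqref{count} shows that
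\[
0.785\,n\le\frac12+0.7112\,k+\frac{1.7112}{8k}<0.503\sqrt C+0.64 .
\]
Therefore $n<0.641\sqrt C+0.82$.
\end{proof}

\head{\S 4. Functions of large valence.}

The tangent function mentioned in \S 1 has valence about $0.450\sqrt C$. One does
considerably better by placing the zeros around the circle instead of along a
diameter. For $\nu>-1$, let $j_{\nu,1}<j_{\nu,2}<\cdots$ be the positive zeros of the
Bessel function $J_\nu$, and put
\[
C_n=\tfrac12\,n^2\,j_{-1/n,1}^{\,2},\qquad n=2,3,\dots .
\]
Then $C_2=\pi^2/2$ is Nehari's constant, and $C_3=15.67\ldots$\,.

\begin{theorem}
If $C>C_n$, there is an analytic locally univalent function in $\D$ with
$|\Sw f|\le C$ and valence at least $n$.
\end{theorem}

We shall use the following classical facts from Watson \cite{W}.
\begin{itemize}
\item[(a)] For $\nu>-1$, the function $x^{-\nu}J_\nu(x)$ is a positive multiple of
$\prod_l(1-x^2/j_{\nu,l}^2)$, and each $j_{\nu,l}$ increases strictly with $\nu$
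(\S\S 15.41, 15.6).
\item[(b)] For $0<\nu\le\frac12$ and $t>0$, the modified Bessel functions satisfy
$0<I_\nu(t)<I_{-\nu}(t)$, their difference being a positive multiple of $K_\nu(t)$
(\S\S 3.7, 6.22).
\item[(c)] For $0<\nu\le\frac12$, the Hankel functions, which are constant multiples
of $J_\nu(x)-e^{\pm i\pi\nu}J_{-\nu}(x)$, have no zeros with $|\arg x|<\pi/2$ (\S 15.7).
\end{itemize}

\begin{proof}[Proof of theorem]
Let $\nu=1/n$ and $j=j_{-\nu,1}$. The functions $\sqrt z\,J_{\pm\nu}(jz^{n/2})$ extend
to independent entire solutions of $u''+\frac12C_nz^{n-2}u=0$. Their quotient
\[
F(z)=\frac{J_\nu(jz^{n/2})}{J_{-\nu}(jz^{n/2})}
=az\prod_{l=1}^\infty\frac{1-j^2z^n/j_{\nu,l}^2}{1-j^2z^n/j_{-\nu,l}^2},\qquad a>0,
\]
has Schwarzian $C_nz^{n-2}$. Its poles in $\overline\D$ are the $n$th roots of unity.

We claim that $F^n\ne-1$ in $\overline\D$. By symmetry it is enough to consider
points $z=re^{i\theta}$ of the sector $0<r\le1$, $0\le\theta\le\pi/n$. By (a), each
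factor of the product has squared modulus
\[
\frac{1+\alpha^2-2\alpha\cos n\theta}{1+\beta^2-2\beta\cos n\theta},
\qquad\text{where}\quad 0<\alpha<\beta\le1 .
\]
The derivative with respect to $\cos n\theta$ has the sign of
$(\beta-\alpha)(1-\alpha\beta)>0$. Thus $|F(re^{i\theta})|$ decreases strictly with
$\theta$. On the side $\theta=\pi/n$ we have $|F|<1$, by (b). On the side $\theta=0$,
the locally univalent function $F$ increases from $0$ to $\infty$, so $F(r_0)=1$ for
exactly one $r_0\in(0,1)$.

It follows that the part of the sector where $|F|=1$ has exactly one point
$re^{i\theta(r)}$ for each $r\in[r_0,1]$, and no others. This set is compact, so
$\theta(r)$ is continuous and the set is an arc. At its initial point $F=1$, and by
(c) the values $e^{\pm i\pi/n}$ are not taken on it. Hence $|\arg F|<\pi/n$ along the
whole arc, which proves the claim.

In particular, $F$ omits the value $e^{i\pi/n}$ in a neighborhood of $\overline\D$.
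For $\rho>1$ sufficiently close to $1$, the function
\[
f(z)=\frac1{F(\rho z)-e^{i\pi/n}}
\]
is therefore analytic and locally univalent in $\D$. It has $n$ zeros there, and
$|\Sw f|\le\rho^nC_n\le C$.
\end{proof}

Let $N(C)$ be the largest valence of a function satisfying the hypotheses of
Theorem~A. Since $j_{-1/n,1}<j_{0,1}=2.4048\ldots$, Theorem 3 applies whenever
$2\le n\le\sqrt{2C}/j_{0,1}$. Together with Theorem 2, it gives
\[
0.588\sqrt C-1<N(C)\le0.641\sqrt C+0.82,\qquad C>\pi^2/2 .
\]
In some ranges the two theorems determine $N(C)$ exactly. For instance, $N(C)=3$ for
$16\le C\le24$, where the bound of Theorem A exceeds $7$.

We have not been able to close the remaining gap. We conjecture that the examples of
Theorem 3 are extremal, so that $|\Sw f|\le C_{p+1}$ implies valence at most $p$.
For $p=1$ this is Nehari's theorem, and in general it would imply that
$N(C)\sim\sqrt{2C}/j_{0,1}$ as $C\to\infty$.

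\end{document}
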